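# Optimal Hölder exponents for almost surely injective projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a measure on a compact set $X\subset\mathbb R^N$. Barański, Gutman and Śpiewak proved that a typical linear perturbation of a Lipschitz map $X\to\mathbb R^k$ has a pointwise $\alpha$-Hölder inverse $\mu$-almost everywhere, for $\alpha<1-\overline{\dim}_BX/k$. We extend this range to $\alpha<(k-D)/(k-s)$, where $D\le\overline{\dim}_BX$ is the upper box dimension of a typical projection of $X$ and $s$ is the lower local dimension of $\mu$. The new range is optimal for all $s$ and $D$, and its endpoint fails. We also give a series test, with a converse, for the modulus of the inverse at a given point. For an arbitrary measure we determine the best exponent on sets of large measure, up to a possible jump of an explicit monotone function, and show that this ambiguity cannot be removed.

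## 1. Introduction

Fix integers $1\le k<N$. Let $\mathcal L$ be the space of linear maps $\mathbb R^N\to\mathbb R^k$, with the Hilbert–Schmidt norm and Lebesgue measure. For a Lipschitz map $\phi:\mathbb R^N\to\mathbb R^k$ put $\phi_L=\phi+L$. Lipschitz maps on subsets extend to $\mathbb R^N$, so the choice of domain loses nothing. The case $\phi=0$ gives statements about almost every orthogonal projection [BGS, Remark 3.1].

Given a set $X$, we say that $f$ has an *$\alpha$-Hölder inverse at* $x\in X$ if, for some $C$,
$$|x-y|\le C|f(x)-f(y)|^\alpha\qquad\text{for all }y\in X.\tag{1}$$
On the set of such points $f$ is injective, and its inverse is pointwise $\alpha$-Hölder. We say that $f$ has an *$\alpha$-Hölder inverse on* $K$ if the inequality holds for all $x,y\in K$ with a single constant.

### Known results

Barański, Gutman and Śpiewak [BGS, Theorems 1.12, 4.2 and 4.4] proved the following probabilistic counterpart of the Hunt–Kaloshin theorem [HK]. Let $\mu$ be a finite Borel measure with compact support $X$, and let $\phi$ be Lipschitz. For almost every $L$:

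1. If $\mathcal H^k(X)=0$, then $\phi_L$ is injective with continuous inverse on a set of full measure.
2. If $\overline{\dim}_BX<k$, then (1) holds at $\mu$-a.e. $x$ for every $\alpha<1-\overline{\dim}_BX/k$.
3. If the Assouad dimension satisfies $\dim_AX<k$, then (1) holds at $\mu$-a.e. $x$ for every $\alpha<1$. The inverse is in fact pointwise Lipschitz up to a factor $\log^\gamma$, for every $\gamma>1/(k-\dim_AX)$.

They showed that statement 2 cannot be improved in terms of $\overline{\dim}_BX$ alone, and left its endpoint undecided.

Bárány, Simon and Śpiewak [BSS] extended the Hölder assertion in statement 3 to transversal families and to many measures simultaneously, still assuming $\dim_AX<k$. Śpiewak [S] obtained a pointwise Lipschitz inverse when $\phi$ is $C^1$, $\mathcal H^k(X)=0$, and $X$ lies in a compact $C^1$ manifold of dimension at most $k$. Hölder inverses on sets of large measure, also with exponents of the form $1-\dim/k$, were studied by Wu and Verdú [WV].

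To my knowledge, statements 2 and 3 give the best exponents known for general compact sets. The recent work on dimension profiles in [A, FFK, Z] concerns the dimensions of images rather than the regularity of inverses.

### Notation

Balls are closed. We write $\underline d(x)$ and $\overline d(x)$ for the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$. For compact $A$ and $t,\varepsilon>0$, define the content and capacity at resolution $\varepsilon$ by
$$\mathcal C^t_\varepsilon(A)=\inf\Big\{\sum_i\rho_i^t: A\subset\bigcup_iB(x_i,\rho_i),\ \rho_i\ge\varepsilon\Big\},$$
$$\operatorname{Cap}^t_\varepsilon(A)^{-1}=\inf_\nu\iint\max(|y-z|,\varepsilon)^{-t}\,d\nu(y)\,d\nu(z).$$
Here $\nu$ ranges over probability measures on $A$. The empty set has content and capacity zero. We write $\mathcal C_0^t$ for the content with arbitrary positive radii.

The upper box dimension profile is
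$$D_t(X)=\limsup_{\varepsilon\to0}\frac{\log\big(\varepsilon^{-t}\operatorname{Cap}^t_\varepsilon(X)\big)}{\log(1/\varepsilon)}\ \le\ \min(t,\overline{\dim}_BX).$$
The number $D_k(X)$ is the upper box dimension of almost every $k$-dimensional projection of $X$ [F].

The Assouad spectrum $\dim_A^\alpha X$ is the infimum of those $u$ for which every $X\cap B(x,r)$, with $x\in X$ and $r<1$, can be covered by $O((r/r^{1/\alpha})^u)$ balls of radius $r^{1/\alpha}$. By [FY],
$$\overline{\dim}_BX\le\dim_A^\alpha X\le\min\Big(\frac{\overline{\dim}_BX}{1-\alpha},\ \dim_AX\Big).\tag{2}$$

### New results

**Theorem 1.** *Let $\mu$ be a finite Borel measure on a compact set $X\subset\mathbb R^N$, and let $\phi$ be Lipschitz. For almost every $L$ and $\mu$-a.e. $x$, the map $\phi_L$ has an $\alpha$-Hölder inverse at $x$ for every $\alpha\in(0,1)$ satisfying either of the following conditions:*

*(a) $D_k(X)<k$ and*
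$$\alpha<\frac{k-D_k(X)}{k-\underline d(x)};$$

*(b) $\dim_A^\alpha X<k$.*

*More generally, if $k$ is replaced in (a) and (b) by any $t\in(0,k]$, then the conclusion holds for all $L$ outside a set of zero $\mathcal H^{k(N-1)+t}$-measure.*

This improves the known results in the following ways.

- The range in (a) is strictly larger than that of statement 2 whenever $\underline d(x)>0$ or $D_k(X)<\overline{\dim}_BX$.
- The hypothesis $D_k(X)<k$ is weaker. It holds for some sets whose box dimension is arbitrarily close to $N$ [FH].
- If $\underline d(x)=\overline{\dim}_BX<k$ almost everywhere, then every $\alpha<1$ is allowed, whatever the Assouad dimension.
- By (b), every $\alpha<1$ is also allowed when the quasi-Assouad dimension $\lim_{\alpha\uparrow1}\dim_A^\alpha X$ is less than $k$.

**Theorem 2 (optimality).** *Let $0\le s\le d<k$ and $\alpha_0=(k-d)/(k-s)$. There is a probability measure $\mu$ with compact support $X\subset\mathbb R^N$ such that*
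$$\overline{\dim}_BX=D_k(X)=d,\qquad \dim_AX=k+1,\qquad \underline d\equiv s,\quad \overline d\equiv d\ \text{ on }X,$$
*and which has the following property. For every Lipschitz $\phi$ and almost every $L$, there is no Borel set of positive measure on which $\phi_L$ is injective with pointwise $\alpha_0$-Hölder inverse.*

The case $s=0$ settles the endpoint left open in [BGS].

The next theorem concerns an individual set and point. For $x\in X$ and $n\ge1$, consider the rescaled annuli
$$A_n=\{z:\tfrac12\le|z|\le1,\ x+2^{-n}z\in X\}.$$
Given $\varepsilon_n\in(0,1]$, say that $f$ *separates $x$ at rate $(\varepsilon_n)$* if, for some $c>0$,
$$|f(x+2^{-n}z)-f(x)|\ge c\,\varepsilon_n2^{-n}\qquad\text{for all large }n\text{ and all }z\in A_n.$$
The exponent $\alpha$ corresponds to the rate $\varepsilon_n(\alpha)=2^{-n(1/\alpha-1)}$.

**Theorem 3 (series test).** *Let $X$ be compact and $x\in X$.*

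*(a) If $\sum_n\mathcal C^k_{\varepsilon_n}(A_n)<\infty$, then for every Lipschitz $\phi$ and almost every $L$, the map $\phi_L$ separates $x$ at rate $(\varepsilon_n)$.*

*(b) If $\sum_n\operatorname{Cap}^k_{\varepsilon_n}(A_n)=\infty$, then for every $R>0$ there is a Lipschitz $\phi$ for which this fails for almost every $L$ with $\|L\|\le R$.*

*(c) Suppose $\mathcal H^k(X)=0$. Let $\alpha^*(x)$ be the supremum of those $\alpha\in(0,1)$ such that, for every Lipschitz $\phi$ and almost every $L$, the map $\phi_L$ has an $\alpha$-Hölder inverse at $x$. With $\sup\emptyset=0$, put*
$$w_t(x)=\sup\Big\{\alpha\in(0,1):\sum_n\mathcal C^t_{\varepsilon_n(\alpha)}(A_n)<\infty\Big\}.$$
*Then $w_k(x)\le\alpha^*(x)\le\lim_{t\downarrow k}w_t(x)$.*

*(d) Suppose that $X$ is Ahlfors $s$-regular with $0<s<k$, and that $(\varepsilon_n)$ is nonincreasing. Then the conclusion of (a) holds if and only if $\sum_n\varepsilon_n^{k-s}<\infty$.*

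Take $\varepsilon_n=n^{-\gamma}$ in (d), and a measure with an atom at $x$. This shows that the range of $\gamma$ in statement 3 is exact for every such set $X$.

We next drop all assumptions on the measure and its support. For $x\in\operatorname{supp}\mu$, let $J_t(x,m)$ be the largest $j\in\{0,\dots,m\}$ maximizing $2^{jt}\mu(B(x,2^{-j}))$. Increasing $t$ multiplies this sequence by an increasing sequence, so $J_t$ is nondecreasing in $t$. Define
$$h_t(x)=\liminf_{m\to\infty}\frac{J_t(x,m)}m,\qquad h_-(x)=\lim_{t\uparrow k}h_t(x),\qquad h_+(x)=\lim_{t\downarrow k}h_t(x).$$

**Theorem 4 (arbitrary measures).** *Let $\mu$ be any finite Borel measure on $\mathbb R^N$, and let $\phi$ be Lipschitz. For almost every $L$, the following hold for all $\alpha\in(0,1)$.*

*(a) For every $\varepsilon>0$ there is a compact $K$ with $\mu(\{h_->\alpha\}\setminus K)<\varepsilon$ on which $\phi_L$ has an $\alpha$-Hölder inverse.*

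*(b) If $\phi_L$ has an $\alpha$-Hölder inverse on a Borel set $K$, then $h_+\ge\alpha$ almost everywhere on $K$.*

*Moreover, $h_-(x)\ge(k-\overline d(x))/(k-\underline d(x))$ whenever $\overline d(x)<k$.*

Thus the optimal exponent is exactly $h_k(x)$ wherever $t\mapsto h_t(x)$ is continuous at $k$. In Section 6.2 we construct a measure with $h_-<h_+$ for which each bound is attained on a set of maps of positive measure. So no general formula independent of $L$ exists.

In particular, suppose that $\mu$ is exact dimensional with dimension less than $k$. Then almost every linear map has an $\alpha$-Hölder inverse on sets of nearly full measure for *every* $\alpha<1$, even if $\operatorname{supp}\mu=\mathbb R^N$.

Finally, statement 1 extends to the critical dimension if the perturbation has $k$ more parameters.

**Theorem 5.** *Let $X$ be compact, purely $k$-unrectifiable and of $\sigma$-finite $\mathcal H^k$-measure. Let $\mu$ be a finite Borel measure on $X$, and let $\phi$ be Lipschitz. For almost every $(L,q)\in\mathcal L\times\mathbb R^k$, the map $y\mapsto\phi(y)+Ly+|y|^2q$ is injective with continuous inverse on a Borel set of full measure.*

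This conclusion therefore holds for a prevalent Lipschitz or $C^r$ map. The corresponding question for linear maps of the plane and $\mu=\mathcal H^1|_X$ is Mattila's problem [M3, Problem 12], which we do not settle.

## 2. Tools

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the scales involved, and $a\asymp b$ if both $a\lesssim b$ and $b\lesssim a$. The first lemma is a standard discrete form of Frostman's argument.

**Lemma 6.** *Let $A$ be compact with diameter at most $R$. Let $0<\varepsilon\le1$ and $0<t<u$. With constants depending only on $N,R,t,u$,*
$$\mathcal C^t_\varepsilon(A)\lesssim\log(2/\varepsilon)\operatorname{Cap}^t_\varepsilon(A),\qquad \mathcal C^u_\varepsilon(A)\lesssim\operatorname{Cap}^t_\varepsilon(A).$$

*Proof.* Assume $A\neq\emptyset$, and allow $u\ge t$. Let $\ell\in[\varepsilon,2\varepsilon)$ be a power of $2$. Choose one point of $A$ in each half-open dyadic cube of side $\ell$ that meets $A$. Consider measures $\nu$ on this finite set such that $\nu(Q)\le\operatorname{side}(Q)^u$ for all dyadic cubes $Q$ of side at least $\ell$. Take one of maximal total mass $M$.

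By maximality, every chosen point lies in a cube for which equality holds. The maximal such cubes are disjoint and cover $A$, so $M\gtrsim\mathcal C^u_\varepsilon(A)$.

Also $\nu(B(z,\rho))\lesssim\rho^u$ for $\rho\ge\varepsilon$. Hence, for $z\in A$,
$$\int\max(|y-z|,\varepsilon)^{-t}\,d\nu(y)\lesssim\sum_{j\ge0,\ 2^j\varepsilon\le2R+2}(2^j\varepsilon)^{u-t}.$$
The sum is $O(\log(2/\varepsilon))$ if $u=t$, and $O(1)$ if $u>t$. Now use $\nu/M$ in the definition of capacity. ∎

Let $0<t\le k$. Call a compactly supported measure $\lambda$ on $\mathcal L$ *$t$-admissible* if $\lambda(B(L,\rho))\lesssim\rho^{k(N-1)+t}$ for all balls. Lebesgue measure restricted to a ball is $k$-admissible. By Frostman's lemma [M1, Theorem 8.8], a Borel set that is null for all $t$-admissible measures has zero $\mathcal H^{k(N-1)+t}$-measure.

For such $\lambda$, and for $v\ne0$ and $w\in\mathbb R^k$,
$$\lambda\{L:|Lv+w|\le\varepsilon\}\lesssim(\varepsilon/|v|)^t.\tag{3}$$
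Indeed, with $\eta=\varepsilon/|v|$, this set is the $\eta$-neighbourhood of an affine subspace of dimension $k(N-1)$. For $\eta\le1$, its intersection with $\operatorname{supp}\lambda$ is covered by $O(\eta^{-k(N-1)})$ balls of radius $\eta$. For $\eta>1$ the bound is trivial.

The next lemma is the covering and Borel–Cantelli argument of [HK] and [BGS], localized and with balls of unequal sizes.

**Lemma 7.** *Let $X$ be compact, $x\in X$, $\phi$ Lipschitz and $\lambda$ $t$-admissible. If $\sum_n\mathcal C^t_{\varepsilon_n}(A_n)<\infty$, then $\phi_L$ separates $x$ at rate $(\varepsilon_n)$ for $\lambda$-a.e. $L$. If in addition $\mathcal H^t(X)=0$ and $\varepsilon_n=\varepsilon_n(\alpha)$, then $\phi_L$ has an $\alpha$-Hölder inverse at $x$ for $\lambda$-a.e. $L$.*

*Proof.* Let $E$ be a compact set at distance at least $r>0$ from $x$, and let $\delta\ge0$. We claim that
$$\lambda\{L:|\phi_L(y)-\phi_L(x)|\le\delta\text{ for some }y\in E\}\lesssim r^{-t}\mathcal C^t_\delta(E).\tag{4}$$
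Cover $E$ by balls of radii $\rho_i\ge\delta$, each containing a point $y_i\in E$. The maps $\phi_L$ with $L\in\operatorname{supp}\lambda$ are uniformly Lipschitz. So the event in (4) forces $|\phi_L(y_i)-\phi_L(x)|\lesssim\rho_i$ for some $i$. Summing (3) over $i$ proves (4).

Apply (4) with $E=x+2^{-n}A_n$ and $\delta=\varepsilon_n2^{-n}$. The resulting bound is $O(\mathcal C^t_{\varepsilon_n}(A_n))$, and the Borel–Cantelli lemma gives the first assertion.

For $\varepsilon_n=\varepsilon_n(\alpha)$, this yields (1) for $y$ near $x$. If $\mathcal H^t(X)=0$, then (4) with $\delta=0$ shows that almost surely $\phi_L(y)\ne\phi_L(x)$ for all $y\in X\setminus\{x\}$. Compactness then gives (1) for the remaining $y$. ∎

To check convergence we use the following consequence of scaling:
$$\mathcal C^t_{\varepsilon_n(\alpha)}(A_n)\le r^{-t}\,\mathcal C^t_\delta(X\cap B(x,r)),\qquad r=2^{-n},\quad\delta=r^{1/\alpha}.\tag{5}$$
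For fixed $C$ and $\alpha$, the pairs $(x,L)$ for which $\phi_L$ satisfies (1) form a closed set. This justifies the applications of Fubini's theorem to (1).

## 3. Proof of Theorem 1

We treat general $t\in(0,k]$.

**Condition (a).** We take one efficient cover of all of $X$, and show that a $\mu$-typical point is close to only a small part of it.

Write $D=D_t(X)$, and let $D<u<t$. By Lemma 6, for every small $\delta$ there is a cover
$$X\subset\bigcup_iB(x_i,\rho_i),\qquad\rho_i\ge\delta,\qquad\sum_i\rho_i^t\le\delta^{t-u}.\tag{6}$$
The radii tend to zero uniformly with $\delta$, and $\sum\rho_i^u\le\delta^{u-t}\sum\rho_i^t\le1$. Thus $\dim_HX\le D$. In particular $\mathcal H^t(X)=0$, and $\underline d(x)\le D$ for $\mu$-a.e. $x$.

Fix $s\in[0,t)$, $M>0$ and $\alpha\in(0,1)$ with $\alpha(t-s)<t-u$. Put
$$G=\{x\in X:\mu(B(x,\rho))\le M\rho^s\text{ for all }\rho>0\}.$$
Every ball $B$ of radius $\rho$ satisfies $\mu(G\cap B)\le M(2\rho)^s$.

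For large $n$ let $r=2^{-n}$ and $\delta=r^{1/\alpha}$. Take the cover (6) and define
$$g_n(x)=\sum_i\min\big(1,(\rho_i/r)^t\big)\,\mathbf 1_{B(x_i,\rho_i+r)}(x).$$
Then
$$r^{-t}\mathcal C^t_\delta(X\cap B(x,r))\le g_n(x).$$
Indeed, if some ball of the cover meets $B(x,r)$ and has radius at least $r$, use the single ball $B(x,r)$. Otherwise use the balls of the cover that meet $B(x,r)$.

Since $s\le t$, we have $\min(1,(\rho/r)^t)\max(\rho,r)^s\le r^{s-t}\rho^t$ for every $\rho>0$. Therefore
$$\int_Gg_n\,d\mu\lesssim r^{s-t}\sum_i\rho_i^t\le2^{-n\left((t-u)/\alpha-(t-s)\right)}.$$
The right side is summable in $n$. By (5),
$$\sum_n\mathcal C^t_{\varepsilon_n(\alpha)}(A_n)<\infty\tag{7}$$
at $\mu$-a.e. $x\in G$.

If $s=0$ or $s<\underline d(x)$, then $x\in G$ for some $M$. Letting $s,u,M$ range over the rationals, we obtain (7) at almost every point of
$$X_\alpha=\{x:\underline d(x)\le D,\ \ \alpha(t-\underline d(x))<t-D\}.$$

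Consider the Borel set of those $L$ for which (1) fails on a subset of $X_\alpha$ of positive measure. By Lemma 7 and Fubini's theorem, it is null for every $t$-admissible measure. Hence it is $\mathcal H^{k(N-1)+t}$-null. Since $X$ is bounded, (1) for one exponent implies (1) for all smaller exponents. It therefore suffices to take the union of these null sets over rational $\alpha$.

**Condition (b).** Let $\dim_A^\alpha X<u<t$. By (2), $\mathcal H^t(X)=0$. At every $x\in X$, the right side of (5) is
$$\lesssim r^{-t}(r/\delta)^u\delta^t=2^{-n(1/\alpha-1)(t-u)}.$$
So (7) holds everywhere. We conclude as above, using a countable cofinal subset of the exponents that satisfy (b). ∎

## 4. Proof of Theorem 3

Part (a) is Lemma 7 with $t=k$.

**Part (b).** The definition of capacity gives $\operatorname{Cap}^k_{\eta\varepsilon}\ge\eta^k\operatorname{Cap}^k_\varepsilon$ for $0<\eta\le1$. We can therefore choose $0<\tau_n\le\varepsilon_n$, with $\tau_n/\varepsilon_n\to0$, so that the numbers $c_n=\operatorname{Cap}^k_{\tau_n}(A_n)$ still have infinite sum. Choose a set $I$ of integers of one parity such that $c_n>0$ on $I$ and $\sum_{n\in I}c_n=\infty$. All indices in this part belong to $I$.

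Let $\lambda$ be Lebesgue measure on $\{\|L\|\le R\}$. Let $V_n(L)$ be the volume of the closed $\tau_n$-neighbourhood of $L(A_n)$ in $\mathbb R^k$.

*Step 1: $\sum V_n(L)=\infty$ for $\lambda$-a.e. $L$.* We begin with the energy estimate for projections, as in [M2, F]. For a probability measure $\nu$ on $A_n$, put $g(w)=\nu\{z:|Lz-w|\le\tau_n\}$. If $\omega$ is the volume of the unit ball of $\mathbb R^k$, then
$$\int g=\omega\tau_n^k,\qquad\int g^2\le\omega\tau_n^k\,(\nu\times\nu)\{|L(z-z')|\le2\tau_n\}.$$
The Cauchy–Schwarz inequality gives
$$V_n(L)^{-1}\lesssim\tau_n^{-k}\,(\nu\times\nu)\{|L(z-z')|\le2\tau_n\}.$$
Integrate in $L$ using (3), and take the infimum over $\nu$. This gives $\int V_n^{-1}\,d\lambda\lesssim c_n^{-1}$.

Put $S_m=\sum_{n\le m}c_n$. The functions $W_m=S_m^{-1}\sum_{n\le m}c_n^2/V_n$ have bounded integrals. By Fatou's lemma, $\liminf W_m<\infty$ almost everywhere. By Cauchy–Schwarz, $\sum_{n\le m}V_n\ge S_m/W_m$. Since $S_m\to\infty$, Step 1 follows.

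*Step 2: a random Lipschitz map.* Let $v_n$ be independent vectors, uniformly distributed in $B(0,R+1)\subset\mathbb R^k$. Define $\psi:[0,\infty)\to\mathbb R^k$ by
$$\psi(0)=0,\qquad\psi=2^{-n}v_n\ \text{ on }[2^{-n-1},2^{-n}]\quad(n\in I).$$
Interpolate affinely in the gaps, and let $\psi$ be constant to the right of all these intervals. Distinct elements of $I$ differ by at least $2$, so $\psi$ is $5(R+1)$-Lipschitz.

Set $\phi(y)=\psi(|y-x|)$. For $z\in A_n$,
$$\phi_L(x+2^{-n}z)-\phi_L(x)=2^{-n}(v_n+Lz).$$
Fix $L$ as in Step 1. The events
$$\{|v_n+Lz|\le\tau_n\text{ for some }z\in A_n\}$$
are independent and have probabilities $V_n(L)/(\omega(R+1)^k)$. By the second Borel–Cantelli lemma, almost surely infinitely many of them occur. Since $\tau_n/\varepsilon_n\to0$, separation at rate $(\varepsilon_n)$ then fails. By Fubini's theorem, there is one choice of $(v_n)$ for which it fails for $\lambda$-a.e. $L$.

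**Part (c).** Only radii at most $1$ are needed to compute the contents of $A_n$, so $w_t$ is nondecreasing in $t$. The lower bound follows from Lemma 7. If $t>k$ and $w_t(x)<\alpha<1$, then $\sum\mathcal C^t_{\varepsilon_n(\alpha)}(A_n)=\infty$. By Lemma 6, part (b) applies at the rate $\varepsilon_n(\alpha)$. Hence $\alpha^*(x)\le\alpha$.

**Part (d).** Let $\sigma$ be a measure on $X$ with $\sigma(B(y,\rho))\asymp\rho^s$ for $y\in X$ and $\rho\le\operatorname{diam}X$. Covering by equal balls gives $\mathcal C^k_\varepsilon(A_n)\lesssim\varepsilon^{k-s}$. So convergence of the series suffices, by (a).

Conversely, for a sufficiently large fixed integer $p$ we have $\sigma(B(x,r)\setminus B(x,2^{-p}r))\gtrsim r^s$ for small $r$. Thus every block of $p$ consecutive large integers contains an $n$ with $\sigma(x+2^{-n}A_n)\gtrsim2^{-ns}$.

For such $n$, restricting, rescaling and normalizing $\sigma$ gives a probability measure $\nu$ on $A_n$ with $\nu(B(z,\rho))\lesssim\rho^s$. Summation over dyadic annuli gives $\operatorname{Cap}^k_\varepsilon(A_n)\gtrsim\varepsilon^{k-s}$. If $\sum\varepsilon_n^{k-s}=\infty$, then by monotonicity the sum over these $n$ also diverges, and (b) applies. ∎

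## 5. Proof of Theorem 4

### 5.1. Part (a)

First fix $\alpha$ and $\varepsilon$. The Borel sets
$$\{y\in\operatorname{supp}\mu:J_t(y,m)\ge\beta m\text{ for all }m\ge m_0\}$$
increase to $\{h_->\alpha\}$ as $t\uparrow k$, $\beta\downarrow\alpha$ and $m_0\uparrow\infty$. Choose $t<k$, $\beta>\alpha$, $m_0$, and a compact subset $Y$ of the corresponding set such that $\mu(\{h_->\alpha\}\setminus Y)<\varepsilon$. We may assume $Y\ne\emptyset$.

For $m\ge m_0$ and $y\in Y$, put $\rho_y=2^{-J_t(y,m)}$. Then
$$2^{-m}\le\rho_y\le2^{-\beta m},\qquad\mu(B(y,\rho_y))\ge(2^j\rho_y)^t\mu(B(y,2^{-j}))\quad(0\le j\le m).\tag{8}$$
We verify the hypotheses of Lemma 7 for the set $Y$, with exponent $k$.

By the $5r$-covering lemma, there are disjoint balls $B(y_i,\rho_{y_i})$ whose fivefold enlargements cover $Y$. By compactness, $\inf_{y\in Y}\mu(B(y,1))>0$. So (8) with $j=0$ gives $\sum\rho_{y_i}^t\lesssim1$, uniformly in $m$. Hence $\mathcal H^t(Y)<\infty$ and $\mathcal H^k(Y)=0$.

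Now fix $x\in Y$. For large $n$ put
$$r=2^{-n},\qquad\delta=r^{1/\alpha},\qquad m=\lfloor n/\alpha\rfloor,\qquad\eta=\tfrac12(\beta/\alpha-1)>0.$$
For $y\in Y\cap B(x,r)$ we have $\delta\le\rho_y\le r^{1+\eta}$ and
$$B(y,\rho_y)\subset B(x,2r)\subset B(y,4r).$$
By (8) with $j=n-2$,
$$\mu(B(y,\rho_y))\ge(\rho_y/4r)^t\,\mu(B(x,2r)).$$
Choose disjoint balls of this kind whose fivefold enlargements cover $Y\cap B(x,r)$. Since $\mu(B(x,2r))>0$, their radii satisfy $\sum(\rho_i/4r)^t\le1$. Consequently
$$r^{-k}\mathcal C^k_\delta(Y\cap B(x,r))\le5^k\sum_i(\rho_i/r)^k\le5^k4^t\,2^{-n\eta(k-t)}.$$
This is summable in $n$.

By (5), Lemma 7 and Fubini's theorem, for almost every $L$ the inequality (1), with $Y$ in place of $X$, holds at almost every $x\in Y$. The points at which it holds with a given constant $C$ form a compact set. For large $C$ this is the required $K$.

Finally, intersect these full-measure sets of maps over rational $\alpha$ and $\varepsilon$. The case of general $\alpha$ follows, because $\{h_->\alpha'\}$ increases to $\{h_->\alpha\}$ as $\alpha'\downarrow\alpha$.

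### 5.2. Part (b)

Write $\Theta_j(x)=2^{jk}\mu(B(x,2^{-j}))$. We prove a more precise statement, which is also needed for Theorem 2.

**Lemma 8.** *Let $\phi$ be Lipschitz. Almost every $L$ has the following property. Whenever $\alpha\in(0,1]$ and $\phi_L$ has an $\alpha$-Hölder inverse on a Borel set $K$, there is a constant $c$ such that, for $\mu$-a.e. $x\in K$ and all large $m$,*
$$\max_{0\le J\le m}\Theta_J(x)\le m^6\sum_{\alpha m-c\le i\le m}\Theta_i(x).\tag{9}$$

*Proof.* We estimate the mass near a fibre from above and from below.

*Upper estimate.* For $x\in\operatorname{supp}\mu$ and $0\le j\le m$, let
$$T_{j,m}(x,L)=\mu\{y\in B(x,2^{-j}):|\phi_L(y)-\phi_L(x)|\le2^{-m}\}.$$
Let $\lambda$ be Lebesgue measure on a ball in $\mathcal L$. By (3) and a decomposition into dyadic annuli,
$$\int T_{j,m}\,d\lambda\lesssim\int_{B(x,2^{-j})}\min\Big(1,\frac{2^{-mk}}{|x-y|^k}\Big)d\mu(y)\lesssim2^{-mk}\sum_{i=j}^m\Theta_i(x).$$
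Apply Markov's inequality, the convergence of $\sum(m+1)m^{-3}$, the Borel–Cantelli lemma and Fubini's theorem. For almost every $L$, almost every $x$ and all large $m$, we obtain
$$T_{j,m}(x,L)\le m^32^{-mk}\sum_{i=j}^m\Theta_i(x)\qquad(0\le j\le m).\tag{10}$$
The exceptional set of maps does not depend on $K$ or $\alpha$.

*Lower estimate.* Let $f:\mathbb R^N\to\mathbb R^k$ be any Lipschitz map and $K$ any Borel set. We claim that, for almost every $x\in K$ and all large $m$,
$$\mu\{y\in K:|f(y)-f(x)|\le2^{-m}\}\ge m^{-3}2^{-mk}\Theta_J(x)\qquad(0\le J\le m).\tag{11}$$

Fix $J\le m$, and let $Z$ be the set of $x\in K$ where this inequality fails. Partition $\mathbb R^N$ into grid cubes $Q$ of diameter $2^{-J}$, and $\mathbb R^k$ into grid cubes $P$ of diameter $2^{-m}$. Let $Q^*$ be the closed $2^{-J}$-neighbourhood of $Q$.

If a cell $K\cap Q\cap f^{-1}(P)$ meets $Z$, its measure is at most $m^{-3}2^{(J-m)k}\mu(Q^*)$. Each $f(Q)$ meets $O(2^{(m-J)k})$ cubes $P$, and the sets $Q^*$ have bounded overlap. Therefore
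$$\mu(Z)\lesssim m^{-3}\sum_Q\mu(Q^*)\lesssim m^{-3}.$$
Summing over $J\le m$ and applying the Borel–Cantelli lemma proves (11).

*Conclusion.* Suppose that $f=\phi_L$ has an $\alpha$-Hölder inverse on $K$ with constant $C\ge1$. Put $c=1+\log_2C$ and $j=\lceil\alpha m-c\rceil$. For large $m$ we have $0\le j\le m$. The set in (11) is contained in $B(x,C2^{-\alpha m})\subset B(x,2^{-j})$. Comparing (10) and (11) gives (9). ∎

To prove (b), take $x\in K\cap\operatorname{supp}\mu$ satisfying (9) for all large $m$. Suppose that $h_+(x)<\alpha$. Choose $t>k$ and $\beta$ with $h_t(x)<\beta<\alpha$. For infinitely many $m$ we have $J:=J_t(x,m)\le\beta m$. For these $m$ and for $\alpha m-c\le i\le m$, the definition of $J$ gives
$$\Theta_i(x)\le2^{-(i-J)(t-k)}\Theta_J(x)\lesssim2^{-(\alpha-\beta)(t-k)m}\,\Theta_J(x).$$
Since $\Theta_J(x)>0$, this contradicts (9) for large $m$.

### 5.3. The bound by local dimensions

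Let $s<\underline d(x)$ and $\overline d(x)<u<t<k$. With $J=J_t(x,m)$, and constants depending on $x$,
$$2^{m(t-u)}\lesssim2^{mt}\mu(B(x,2^{-m}))\le2^{Jt}\mu(B(x,2^{-J}))\lesssim2^{J(t-s)}.$$
Thus $h_t(x)\ge(t-u)/(t-s)$. Let $s\uparrow\underline d(x)$, $u\downarrow\overline d(x)$ and $t\uparrow k$. This completes the proof of Theorem 4. ∎

## 6. Sharpness

### 6.1. Proof of Theorem 2

We work in $\mathbb R^{k+1}\subset\mathbb R^N$. Define
$$a_1=4,\qquad m_i=\lceil(a_i+2\sqrt{a_i})/\alpha_0\rceil,\qquad a_{i+1}=m_i^2,$$
and
$$b_j=\begin{cases}k+1,&a_i<j\le a_i+\sqrt{a_i},\\ k,&a_i+\sqrt{a_i}<j\le m_i,\\ \lfloor sj\rfloor-\lfloor s(j-1)\rfloor,&\text{for all other }j.\end{cases}$$
The values in the last line lie in $\{0,\dots,k\}$. Let $\mu$ be the law of $\sum_{j\ge1}2^{-j}e_j$, where the $e_j$ are independent and uniform in $\{0,1\}^{b_j}\times\{0\}^{k+1-b_j}$. Let $X$ be its support, and put $F(n)=b_1+\dots+b_n$.

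The $2^{F(n)}$ partial sums of length $n$ are distinct points of $2^{-n}\mathbb Z^{k+1}$, and the tails lie in $[0,2^{-n}]^{k+1}$. So the covering number of $X$ at scale $2^{-n}$ is comparable to $2^{F(n)}$, and
$$\mu(B(x,2^{-n}))\asymp2^{-F(n)}\qquad(x\in X).\tag{12}$$

We have $F(n)\ge\lfloor sn\rfloor$ for all $n$. Since $m_{i-1}=\sqrt{a_i}$, we also have $F(a_i)=sa_i+O(\sqrt{a_i})$. For $a_i\le n\le m_i$,
$$F(n)=kn-(k-s)a_i+O(\sqrt{a_i})=kn-(k-d)m_i+O(\sqrt{a_i}).$$
This is at most $dn+O(\sqrt n)$, and $F(m_i)=dm_i+O(\sqrt{m_i})$. For $m_i\le n\le a_{i+1}$,
$$F(n)\le F(m_i)+s(n-m_i)+1\le dn+O(\sqrt n).$$
Hence $\liminf F(n)/n=s$ and $\limsup F(n)/n=d$. It follows that $\underline d\equiv s$, $\overline d\equiv d$ and $\overline{\dim}_BX=d$. The arbitrarily long blocks with $b_j=k+1$ give $\dim_AX=k+1$.

Fix any constant $c$. For large $i$, the inequalities $\alpha_0m_i-c\le j\le m_i$ imply $a_i+\sqrt{a_i}\le j\le m_i$. For these $j$, (12) gives
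$$\Theta_j(x)\asymp2^{-\sqrt{a_i}}\,\Theta_{a_i}(x).$$
Inequality (9), with $\alpha=\alpha_0$ and $m=m_i$, would then give $2^{\sqrt{a_i}}\lesssim m_i^7$. This is false for large $i$, because $m_i=O(a_i)$.

By Lemma 8, for almost every $L$ there is no Borel set of positive measure on which $\phi_L$ has an $\alpha_0$-Hölder inverse. A Borel set on which the inverse is pointwise $\alpha_0$-Hölder is a countable union of Borel sets on which it is uniformly so. Such a set is therefore null as well.

Finally, $D_k(X)\le d$. If $D_k(X)<d$, then $s\le D_k(X)<d$ by Section 3, and Theorem 1 would allow the exponent $\alpha_0$. We have just excluded this, so $D_k(X)=d$. ∎

### 6.2. Both bounds in Theorem 4 are attained

Take $N=2$, $k=1$ and $\phi=0$. Put
$$r_j=2^{-4^j},\qquad M_j=1/r_j,\qquad\delta_j=r_j^2,\qquad E_j=\delta_j\{(i,0),(0,i):1\le i\le M_j\}.$$
Let $\mu$ be the law of $\sum_{j\ge1}\xi_j$, where the $\xi_j$ are independent and uniform in $E_j$.

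A cylinder of level $j$ is obtained by fixing $\xi_1,\dots,\xi_j$. Such cylinders have diameter at most $2\delta_j^2$, mutual distance at least $\delta_j/2$, and mass
$$p_j=\prod_{i\le j}(2M_i)^{-1}=r_j^{4/3+o(1)}.$$
For $x\in\operatorname{supp}\mu$ and $r_{j+1}\le\rho\le r_j$, we have $\mu(B(x,\rho))\asymp p_j\max(1,\rho/\delta_j)$. Thus $\underline d\equiv1/3$ and $\overline d\equiv2/3$, which gives $h_-\ge1/2$.

Write $L(y_1,y_2)=ay_1+by_2$.

*Suppose $ab<0$.* Then $|Lu-Lv|\ge\min(|a|,|b|)\,|u-v|$ for $u,v\in E_j$. If the codes of $x$ and $y$ first differ at level $j$, then $x-y=u-v+O(\delta_j^2)$ with $u,v\in E_j$ and $|u-v|\ge\delta_j$. So $L$ has a Lipschitz inverse on every cylinder of sufficiently high level. By Theorem 4(b), $h_+=1$ almost everywhere.

*Suppose $ab>0$.* By symmetry we may assume $0<a\le b$. For $M_j/2<i\le M_j$, pair the digit $\delta_j(i,0)$ with $\delta_j(0,\lceil ia/b\rceil)$. Each digit belongs to at most $b/a+1$ pairs.

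Let $K$ be a Borel set of positive measure. By the martingale convergence theorem, there are cylinders of level $j-1$ in which the relative measure of $K$ tends to $1$ as $j\to\infty$. Only $o(M_j)$ children of such a cylinder miss $K$. So for large $j$, both children in some pair meet $K$. This gives $x,y\in K$ with
$$|x-y|\ge r_j/4,\qquad|Lx-Ly|\lesssim r_j^2.$$
Hence no exponent greater than $1/2$ is possible on $K$. By Theorem 4(a), $h_-=1/2$ almost everywhere.

The optimal exponent is therefore $h_+=1$ when $ab<0$, and $h_-=1/2$ for almost every $L$ with $ab>0$.

## 7. Proof of Theorem 5

We use the Besicovitch–Federer theorem [M1, Theorem 18.1]: almost every $k$-dimensional orthogonal projection of a purely $k$-unrectifiable Borel set of finite $\mathcal H^k$-measure is Lebesgue null.

Fix $x\in X$. The map
$$y\mapsto|y-x|^{-2}\big(y-x,\ \phi(y)-\phi(x)\big)\in\mathbb R^N\times\mathbb R^k$$
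is locally bi-Lipschitz on $\mathbb R^N\setminus\{x\}$, since its first component is an inversion. So the image $Z$ of $X\setminus\{x\}$ is $\sigma$-compact, purely $k$-unrectifiable and of $\sigma$-finite $\mathcal H^k$-measure. Hence $T(Z)$ is null for almost every linear map $T:\mathbb R^{N+k}\to\mathbb R^k$.

The formula $T(u,w)=B(L'u+w)$, with $B\in GL_k(\mathbb R)$ and $L'\in\mathcal L$, parametrizes an open set of such maps diffeomorphically. Whether $T(Z)$ is null depends only on $L'$. Thus
$$Z_{L'}=\{L'u+w:(u,w)\in Z\}$$
is null for almost every $L'$.

Let $f(y)=\phi(y)+Ly+|y|^2q$, and define $L'v=Lv+2\langle x,v\rangle q$. Then
$$f(y)-f(x)=\phi(y)-\phi(x)+L'(y-x)+|y-x|^2q.$$
So $f(y)=f(x)$ for some $y\in X\setminus\{x\}$ exactly when $-q\in Z_{L'}$. The change of variables $(L,q)\mapsto(L',q)$ preserves Lebesgue measure, so this happens only for a null set of $(L,q)$.

The triples $(x,L,q)$ for which it happens form a $\sigma$-compact set. By Fubini's theorem, for almost every $(L,q)$ the Borel set
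$$\{x\in X:f^{-1}(f(x))\cap X=\{x\}\}$$
has full measure. The map $f$ is injective on this set. If $x$ belongs to it and $f(y_n)\to f(x)$ with $y_n\in X$, then every limit point of $(y_n)$ equals $x$. Since $X$ is compact, $y_n\to x$, and the inverse is continuous. ∎

## References

[A] N. Angelini, *A threshold for full packing dimension of Hölder images of sets and measures*, arXiv:2609.11301.

[BGS] K. Barański, Y. Gutman, A. Śpiewak, *Regularity of almost-surely injective projections in Euclidean spaces*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 27 (2026), 1109–1144. Numbering follows arXiv:2301.11918.

[BSS] B. Bárány, K. Simon, A. Śpiewak, *Universal projection theorems with applications to multifractal analysis and the dimension of every ergodic measure on self-conformal sets simultaneously*, arXiv:2412.03529.

[F] K. J. Falconer, *A capacity approach to box and packing dimensions of projections of sets and exceptional directions*, J. Fractal Geom. 8 (2021), 1–26.

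[FFK] K. J. Falconer, J. M. Fraser, A. Käenmäki, *On the Marstrand projection theorem for the Assouad spectrum*, arXiv:2606.28830.

[FH] K. J. Falconer, J. D. Howroyd, *Projection theorems for box and packing dimensions*, Math. Proc. Cambridge Philos. Soc. 119 (1996), 287–295.

[FY] J. M. Fraser, H. Yu, *New dimension spectra: finer information on scaling and homogeneity*, Adv. Math. 329 (2018), 273–328.

[HK] B. R. Hunt, V. Yu. Kaloshin, *Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces*, Nonlinearity 12 (1999), 1263–1275.

[M1] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[M2] P. Mattila, *Orthogonal projections, Riesz capacities, and Minkowski content*, Indiana Univ. Math. J. 39 (1990), 185–198.

[M3] P. Mattila, *Hausdorff dimension, projections, and the Fourier transform*, Publ. Mat. 48 (2004), 3–48.

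[S] A. Śpiewak, *On the regularity of time-delayed embeddings with self-intersections*, Bull. Polish Acad. Sci. Math. 73 (2025), 47–68.

[WV] Y. Wu, S. Verdú, *Rényi information dimension: fundamental limits of almost lossless analog compression*, IEEE Trans. Inform. Theory 56 (2010), 3721–3748.

[Z] S. Zhang, *Box dimension profiles and intermediate dimensions*, arXiv:2610.11928.
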